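\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ti}{\tilde}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\gam}{\gamma}
\newcommand{\fh}{\mathfrak{h}}

\numberwithin{equation}{section}

\begin{document}

\title[Two Phase Shifts Determine the Potential]{Two Phase Shifts Determine a Spherical Schr\"odinger Operator and Its Bound States}
\author{Claude}
\date{Autonomous unpublished manuscript}

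\begin{abstract}
We prove that the phase shifts for any two angular momenta determine a spherically symmetric potential of Marchenko class. Neither the bound state energies nor the norming constants are needed. The theorem allows strongly singular cores and repulsive Coulomb tails, and in this generality its decay condition is sharp. For an arbitrary integrable perturbation of a Coulomb tail of either sign, we show that the high energy parts of two phase shifts determine a generic potential, and that those of any infinite set of partial waves determine every potential. We also give limit formulas for the bound state data.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about inverse scattering for the perturbed spherical Schr\"odinger operators
\be\label{eq:tau}
\tau=-\frac{d^2}{dx^2}+\frac{l(l+1)}{x^2}+q(x),\qquad l\ge-\frac12,\quad x\in\R_+=(0,\infty),
\ee
whose real potential is a Coulomb term plus an integrable tail,
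\be\label{eq:q}
q\in L^1_{\mathrm{loc}}(\R_+),\qquad q(x)-\frac{\gam}{x}\in L^1(1,\infty),\qquad \gam\in\R .
\ee
The angular momentum $l$ need not be an integer, so central forces in every dimension $n\ge2$ are included. A scattering experiment gives access to the phase shifts $\delta_l(k)$, $k>0$. The question, which goes back to Heisenberg's $S$-matrix program, is how many of them are needed to find $q$.

Levinson \cite{lev} showed that one phase shift suffices if there are no bound states. In general it does not: Bargmann \cite{bar} constructed different potentials with the same phase shift, some of them with different bound state energies. The classical theory therefore adds the eigenvalues and the norming constants to the data \cite{cs}, \cite{fad}, \cite{jk}, \cite{mar}. For arbitrary real $l\ge-\frac12$ the corresponding uniqueness theorem is due to Kostenko and Teschl \cite[Thm.~5.3]{kt}. The norming constants, however, cannot be measured directly. One can do without them if $q$ decays fast enough for an analytic continuation of the data \cite{cs}, if $q$ is partly known in advance \cite{rs94}, or if spectral data for a second boundary condition are available \cite{aw}. Other approaches use infinitely many partial waves \cite{cs}, \cite{llsw}, \cite{ramm}.

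Our main result is that \emph{a second phase shift replaces all information about the bound states}. For instance, if $\int_0^\infty x|q(x)|dx<\infty$, then $\delta_0$ and $\delta_1$ determine $q$. To our knowledge this is new even in this classical case. The closest earlier work we know is that of Sparenberg \cite{spa}, who extracted a norming constant numerically from several partial waves within a potential model. The analogous question for the Dirichlet eigenvalues of two angular momenta on a ball was studied in \cite{cash}, \cite{gghn}, \cite{rs01}, where local results are obtained.

The proof compares two potentials through a kernel of the kind used in the method of spectral mappings \cite{fy} and in proofs of the Borg--Marchenko theorem \cite{ben}. If one phase shift agrees, this kernel has finitely many poles, which is a form of the classical description of phase equivalent potentials \cite{bar}, \cite{jk}. The new point is that the largest pole forces an asymptotic identity from which $l$ can be read off. Two different potentials can therefore be phase equivalent for at most one $l$. Since we work from infinity, almost nothing has to be assumed at the origin.

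The main result, Theorem~\ref{th:main}, is stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}. In Section~\ref{sec:high} we treat the whole class \eqref{eq:q}, with any number of bound states, and use only energies above an arbitrary threshold. In Section~\ref{sec:rec} we show that an infinite bounded set of energies is enough for the second phase shift, and we compute the eigenvalues and norming constants. Appendix~\ref{app:A} contains estimates for the solutions, and Appendix~\ref{app:B} lists the facts about Weyl functions and analytic functions which we use.

\section{Uniqueness from two phase shifts}\label{sec:main}

The constant $\gam$ is the same for all potentials which we compare. Our standing assumption is the following.

\begin{hypothesis}\label{hyp}
The potential satisfies \eqref{eq:q}, and $H$ is a self-adjoint operator associated with $\tau$ in $L^2(\R_+)$, with a boundary condition at $0$ if one is needed. Its restriction to $(0,1)$, with a Dirichlet condition at $1$, is bounded from below and has discrete spectrum.
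\end{hypothesis}

The last condition holds whenever $q$ is bounded from below near $0$, so cores of Lennard-Jones type are allowed. It also holds in the setting of \cite{kt}, where $xq(x)\in L^1(0,1)$, with an extra factor $1-\log(x)$ if $l=-\frac12$, and the boundary condition is the one satisfied by the solution $\phi\sim x^{l+1}$. In this case we say that $H$ is of \emph{Bessel type}.

By \cite[Lem.~2.2]{kst}, the equation $\tau\phi=z\phi$ has a solution $\phi(z,x)$ which is real entire in $z$, is nontrivial for every $z$, and lies in the domain of $H$ near $0$. Write $z=k^2$ with $\im k\ge0$. For $k\ne0$ let $f(k,x)$ be the Jost solution,
\be\label{eq:e}
f(k,x)=e(k,x)(1+o(1)),\quad x\to\infty,\qquad e(k,x)=\E^{\I kx-\frac{\I\gam}{2k}\log(x)}
\ee
(see Lemma~\ref{lem:jost}). The Jost function is $F(k)=W(f,\phi)$, where $W(f,g)=fg'-f'g$. Its zeros in $\im k>0$ are simple and correspond to the negative eigenvalues of $H$. For $k>0$ we have $W(f^*,f)=2\I k$, where the star denotes complex conjugation. Hence $F(k)\neq0$ and
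\be\label{eq:phi}
\phi=\frac{F^*f-Ff^*}{2\I k}=\frac{|F(k)|}{k}\sin\Big(kx-\frac{\gam}{2k}\log(2kx)-\frac{l\pi}{2}+\delta_l(k)\Big)+o(1)
\ee
as $x\to\infty$. This defines the \emph{phase shift} $\delta_l(k)$, which we always understand modulo $\pi$. Two operators with the same $l$ have the same phase shift at $k$ if and only if $F_1(k)/F_2(k)$ is real.

We say that $q$ is of \emph{Marchenko class} if
\be\label{eq:mar}
\gam\ge0,\qquad \int_1^\infty x\Big|q(x)-\frac{\gam}{x}\Big|dx<\infty,
\ee
with an extra factor $\log(x)$ if $l=-\frac12$ is among the angular momenta considered. Put $a_-=\max(-a,0)$.

\begin{theorem}\label{th:main}
Let $-\frac12\le l<\ti l$. For $j=1,2$ let $H_j$ and $\ti H_j$ be operators satisfying Hypothesis~\ref{hyp}, with potential $q_j$ and angular momenta $l$ and $\ti l$, respectively. Assume that $q_1$ and $q_2$ are of Marchenko class or, more generally, that one of the following conditions holds:
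\begin{enumerate}
\item[(i)] $\limsup\limits_{x\to\infty}x\int_x^\infty\big(\frac{l(l+1)}{y^2}+q_1(y)\big)_-dy<\frac14$ and $\int_x^\infty|q_1-q_2|dy=o(\frac1x)$.
\item[(ii)] $\int_1^\infty x\log(x)\big((q_1)_-+|q_1-q_2|\big)dx<\infty$.
\item[(iii)] All four operators are of Bessel type, $H_1$ and $H_2$ have the same finite number of negative eigenvalues, and so do $\ti H_1$ and $\ti H_2$.
\item[(iv)] $\int_1^\infty\E^{\eps x}|q_1-q_2|dx<\infty$ for some $\eps>0$.
\end{enumerate}
If $q_1$ and $q_2$ have the same phase shifts $\delta_l(k)$ and $\delta_{\ti l}(k)$ for all $k>0$, then $q_1=q_2$ a.e., and the boundary conditions at $0$ coincide.
\end{theorem}

Potentials of Marchenko class satisfy (i) if $l>-\frac12$ and (ii) if $l=-\frac12$. Condition (iii) requires no decay beyond \eqref{eq:q}. Condition (iv) allows infinitely many bound states, and it covers attractive Coulomb potentials with exponentially decaying corrections.

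\begin{remark}\label{rem:sharp}
(a) In condition (i), $o(\frac1x)$ cannot be replaced by $O(\frac1x)$. Indeed, $q=a/x^2$ has $\delta_l\equiv0$ whenever $a=2n(2n+2l+1)$ with $n\in\N$, since it turns the free equation for $l$ into the free equation for $l+2n$. Thus $42/x^2$ and $0$ have the same phase shifts for $l=0$ and $l=9$. Taking $a=2\cdot9^M$ and $n=3^j$, $0\le j<M$, we obtain $M$ such integers $l$.

(b) There is such an example for every pair of integers $0\le l<\ti l$. Define $\nu>-1$ by $3(\nu+1)(\nu+3)=\ti l(\ti l+1)-l(l+1)$. Then $\nu\ne0$, because the right-hand side is even. Let
\[
q_1=\frac{\nu^2-(l+\frac12)^2}{x^2},\qquad q_2=q_1+\frac{8(\nu+2)}{x^2}.
\]
With the appropriate boundary conditions, the solutions $\phi$ of $H_1,H_2,\ti H_1,\ti H_2$ are multiples of $\sqrt{x}J_\mu(kx)$ with $\mu=\nu,\ \nu+4,\ 2\nu+3,\ 2\nu+5$. Hence both phase shifts agree.

(c) These examples are singular at $0$. We do not know whether two phase shifts can fail to determine an operator of Bessel type. In particular, for an attractive Coulomb tail with a slowly decaying correction we obtain only the results of Section~\ref{sec:high}.
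\end{remark}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

Until the very end we work with a single angular momentum, which we call $l$. Note that conditions (i) and (ii) remain true if $l$ is increased. There are three steps. We construct a kernel which relates $H_1$ to $H_2$, we determine its singularity at $z=0$, and we recover $l$ from its largest pole. Throughout,
\be\label{eq:not}
\Delta=q_2-q_1,\quad \sig=\frac{q_1+q_2}{2},\quad u(x)=\frac12\int_x^\infty\Delta(y)dy,\quad V=\frac{l(l+1)}{x^2}-z .
\ee

\subsection{The comparison kernel}\label{ss:kernel}
In this subsection we assume only that the phase shifts of $H_1$ and $H_2$ agree for $k>k_0$, where $k_0\ge0$. Set
\be\label{eq:Gam}
\Gamma(z;x,y)=\frac{f_1(k,x)\phi_2(z,y)}{F_2(k)}-\frac{\phi_1(z,x)f_2(k,y)}{F_1(k)}.
\ee
This function solves $\tau_1\Gamma=z\Gamma$ in $x$ and $\tau_2\Gamma=z\Gamma$ in $y$. Since $W(f_j,\phi_j/F_j)=1$, we have
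\be\label{eq:det}
\Gamma\,\Gamma_{xy}-\Gamma_x\Gamma_y=1,\qquad f_2(k,y)=f_1'(k,x)\Gamma-f_1(k,x)\Gamma_x,
\ee
and the second identity also holds with $\phi_j/F_j$ in place of $f_j$.

As a function of $z$, the kernel is meromorphic in $\C\setminus[0,\infty)$ and satisfies $\Gamma(z^*)=\Gamma(z)^*$. For $k>k_0$ we have $F_1^*/F_1=F_2^*/F_2$, so \eqref{eq:phi} gives
\be\label{eq:real}
\Gamma(k^2;x,y)=\frac{f_1(k,x)^*f_2(k,y)-f_1(k,x)f_2(k,y)^*}{2\I k}\in\R .
\ee
By reflection, $\Gamma$ and its derivatives $\Gamma_x,\Gamma_y,\Gamma_{xy}$ extend analytically across $(k_0^2,\infty)$. In particular they are analytic for $|z|>\Lambda$, provided $\Lambda>k_0^2$ and $H_j\ge-\Lambda$.

For $\lam=-\kappa^2<0$ let $c_j(\lam)=\|f_j(\I\kappa,\cdot)\|^{-2}$ be the norming constant if $\lam$ is an eigenvalue of $H_j$, and let $c_j(\lam)=0$ otherwise. The Green function of $H_j$ is $\phi_j(x)f_j(y)/F_j$ for $x\le y$. Hence $\phi_j/F_j$ has residue $-c_j(\lam)f_j$ at $\lam$, the negative poles of $\Gamma$ are simple, and
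\be\label{eq:res}
\operatorname{Res}_{z=\lam}\Gamma=\big(c_1(\lam)-c_2(\lam)\big)f_1(\I\kappa,x)f_2(\I\kappa,y).
\ee

On the diagonal $y=x$ we put
\[
p=\Gamma,\qquad r=\Gamma_x+\Gamma_y,\qquad w=\Gamma_y-\Gamma_x,\qquad t=\Gamma_{xy}.
\]
The two differential equations and \eqref{eq:det} become
\be\label{eq:sys}
p'=r,\quad r'=2(\sig+V)p+2t,\quad w'=\Delta p,\quad t'=(\sig+V)r-\tfrac12\Delta w,
\ee
\be\label{eq:quad}
4pt-r^2+w^2=4 .
\ee

\begin{lemma}\label{lem:inf}
The functions $p,r,w,t$ are analytic at $z=\infty$, with values $0,0,2,u$. If $p_n,r_n,w_n,t_n$ denote their coefficients of $z^{-n-1}$, $n\ge0$, then
\be\label{eq:mom}
p_0=u,\qquad r_0=u'=-\tfrac12\Delta,\qquad w_0=-u^2 .
\ee
\end{lemma}

\begin{proof}
Fix $x$ and let $z$ be nonreal. Introduce the Weyl functions $m_j^+=f_j'/f_j$ and $m_j^-=-\phi_j'/\phi_j$, the diagonal Green function $g_j=f_j\phi_j/F_j=-(m_j^++m_j^-)^{-1}$, and the quotient $\rho=f_1/f_2$. Then
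\be\label{eq:p}
p=\rho g_2-\rho^{-1}g_1,\qquad t=-m_1^+m_2^-\rho g_2+m_1^-m_2^+\rho^{-1}g_1,
\ee
\[
\Gamma_x=m_1^+\rho g_2+m_1^-\rho^{-1}g_1,\qquad \Gamma_y=-m_2^-\rho g_2-m_2^+\rho^{-1}g_1 .
\]
By Lemma~\ref{lem:jost}, $\rho\to1$ uniformly as $|z|\to\infty$. Thus \eqref{eq:herg} and Lemma~\ref{lem:pole} show that these four functions have at most a pole at infinity.

Along the imaginary $z$-axis we have $m_j^\pm=\I k+o(1)$, hence $g_j=\frac{\I}{2k}+o(k^{-2})$. Moreover, $\rho=1+\frac{u}{\I k}+o(k^{-1})$ by \eqref{eq:jost2}. It follows that
\[
p=\frac uz+o(z^{-1}),\qquad \Gamma_x\to-1,\qquad \Gamma_y\to1,\qquad t=o(k).
\]
So there is no pole at infinity, and $p_0=u$. The constant term in the second equation of \eqref{eq:sys} gives $t(\infty)=u$. The coefficient of $z^{-1}$ in \eqref{eq:quad} then gives $w_0=-u^2$.
\end{proof}

With $Q=\sig+l(l+1)/x^2$, comparing coefficients in \eqref{eq:sys} yields
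\be\label{eq:rec}
p_n'=r_n,\qquad r_n'=2Qp_n-2p_{n+1}+2t_n,\qquad t_n'=Qr_n-r_{n+1}-\tfrac12\Delta w_n .
\ee

\subsection{The singularity at zero energy}\label{ss:zero}
Now let $k_0=0$, so that $\Gamma$ is meromorphic in $\C\setminus\{0\}$.

\begin{lemma}\label{lem:zero}
Assume one of the conditions (i)--(iv). Then $\Gamma$ is meromorphic in $\C$ with finitely many poles, all simple and nonpositive. The residue at a pole $\lam$ is a product $v_1(x)v_2(y)$ of nontrivial real solutions of $\tau_jv_j=\lam v_j$, and these have no zeros near infinity.
\end{lemma}

\begin{proof}
In view of \eqref{eq:res}, only the point $z=0$ has to be examined.

\emph{Step 1: Condition (iv).} Let $y_1,y_2$ be solutions of $\tau_jy_j=zy_j$ which are entire in $z$. Since $W(y_1,y_2)'=\Delta y_1y_2$, Lemma~\ref{lem:growth} shows that
\be\label{eq:B}
B(y_1,y_2)=\lim_{x\to\infty}W(y_1,y_2)(x)
\ee
exists and is analytic in the neighborhood $|\im\sqrt z|<\eps/2$ of $[0,\infty)$. For $z>0$ the same limit satisfies $B(f_1,f_2)=0$ and $B(f_1^*,f_2)=2\I k$. Let $\chi_j^x$ be the solution which vanishes at $x$ with derivative $1$. It is entire in $z$, and for $z>0$ it equals $(f_j(x)^*f_j-f_j(x)f_j^*)/(2\I k)$. Hence \eqref{eq:real} reads $\Gamma(z;x,y)=B(\chi_1^x,\chi_2^y)$, and $\Gamma$ is analytic at $0$.

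\emph{Step 2: An estimate for $\rho$.} From now on assume (i), (ii), or (iii). For $\theta\in[0,1]$ consider the form
\[
\fh_\theta[v]=\int_X^\infty\Big(|v'|^2+\Big(\frac{l(l+1)}{y^2}+q_1+\theta\Delta\Big)|v|^2\Big)dy,\qquad v\in H_0^1(X,\infty),
\]
and let $G_\theta(z,y)$ be the diagonal Green function of the associated operator. Put
\[
\omega(s)=\int_0^1\int_X^\infty|\Delta(y)|\,G_\theta(-s,y)\,dy\,d\theta,\qquad s>0.
\]
We claim that for every sufficiently large $X$ all forms $\fh_\theta$ are nonnegative and, as $s\to0$,
\be\label{eq:om}
\omega(s)=\begin{cases}o(\log(1/s)),&\text{under (i) or (ii)},\\ o(1/s),&\text{under (iii)}.\end{cases}
\ee

Under (i), the function $P=(l(l+1)y^{-2}+q_1)_-+|\Delta|$ satisfies $\int_y^\infty P\le\vartheta/y$ for $y\ge X$, with some $\vartheta<\frac14$. Integration by parts and Hardy's inequality give
\[
\int P|v|^2\le2\vartheta\int\frac{|vv'|}{y}\le4\vartheta\int|v'|^2 .
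\]
So $\fh_\theta[v]\ge(1-4\vartheta)\int|v'|^2$, and \eqref{eq:green} yields
\be\label{eq:Gi}
G_\theta(-s,y)\le C\min(y,s^{-1/2}).
\ee
Together with $\int_y^\infty|\Delta|=o(1/y)$, this gives \eqref{eq:om}.

Under (ii), write $v=\sqrt y\,\eta$. Then
\[
\int\Big(|v'|^2-\frac{|v|^2}{4y^2}\Big)=\int y|\eta'|^2,\qquad |v(y)|^2\le y\log(y)\int_X^\infty y|\eta'|^2 .
\]
For large $X$ we get $\fh_\theta[v]\ge\frac12\int y|\eta'|^2$. Hence $G_\theta(-s,y)\le2y\log(y)$, and $\omega$ is bounded.

Under (iii), the equations $\tau_jv=0$ are nonoscillatory at infinity. So $\fh_0$ and $\fh_1$ are nonnegative for large $X$, and so are their convex combinations $\fh_\theta$. After increasing $X$, zero is not an eigenvalue of any $\fh_\theta$, since an eigenfunction extended by zero would minimize the form on a larger interval. By \eqref{eq:green}, $sG_\theta(-s,y)\to0$ as $s\to0$, and $sG_\theta(-s,y)\le G_\theta(-1,y)$ for $s\le1$. The last function is bounded in $\theta$ and $y$, because $\fh_\theta[v]+\|v\|^2\ge\frac12\|v\|_{H^1}^2$ for large $X$. Dominated convergence gives \eqref{eq:om}.

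In all three cases, then, $H_1$ and $H_2$ have finitely many negative eigenvalues, and nontrivial solutions at energy zero have no zeros near infinity. For $\lam\ge0$ we have $|\lam-z|\ge\frac{|\im z|}{2|z|}(\lam+|z|)$. Hence Lemma~\ref{lem:rho} and \eqref{eq:green} show that
\be\label{eq:rho}
\big|\log|\rho(z,X)|\big|\le\frac{2|z|}{|\im z|}\,\omega(|z|).
\ee

\emph{Step 3: There is no essential singularity.} Choose $X$ such that also $\phi_j(0,X)\ne0$, and consider
\[
R(z)=\frac{F_1}{F_2}=\rho\,\frac{\phi_1}{\phi_2}\,\frac{g_2}{g_1}\Big|_{x=X}.
\]
This function is real for $z>0$. By reflection it is meromorphic in $\C\setminus\{0\}$, and it has no zeros or poles in a punctured neighborhood of $0$. There $|\log|g_j||\le C+\log(1/|\im z|)$ by \eqref{eq:herg}. Thus \eqref{eq:om} and \eqref{eq:rho} give $|\log|R||\le C/|\im z|$. The gradient estimate for harmonic functions turns this into $|R'/R|\le C/|\im z|^2$. By Lemma~\ref{lem:pole},
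\[
R(z)=z^m\E^{b/z}R_0(z),\qquad m\in\mathbb Z,\quad b\in\R,
\]
where $R_0$ is analytic and nonzero at $0$. Along $\arg z=3\pi/4$ the same estimates give $\log|R|=o(1/|z|)$. Hence $b=0$.

Let $\psi_j=f_j/F_j$. At $X$ we have $\psi_j=g_j/\phi_j$ and $\psi_j'=(\psi_j\phi_j'-1)/\phi_j$. So $\psi_j$ and $\psi_j'$ are $O(1/|\im z|)$ as $z\to0$, locally uniformly in $x$. Since
\[
\Gamma=R\,\psi_1(x)\phi_2(y)-R^{-1}\phi_1(x)\psi_2(y),
\]
Lemma~\ref{lem:pole} shows that $\Gamma$ has at most a pole of order $|m|+1$ at $0$. If there is a pole, its leading coefficient $\Gamma^0$ solves both equations at energy zero. By \eqref{eq:det} it satisfies $\Gamma^0\Gamma^0_{xy}=\Gamma^0_x\Gamma^0_y$. Therefore $\Gamma^0=v_1(x)v_2(y)$ with nontrivial real solutions $v_j$.

\emph{Step 4: The pole is simple.} Under (i) or (ii), apply \eqref{eq:p}, \eqref{eq:om}, and \eqref{eq:rho} at any large $x$. They give $p(z,x)=O(|z|^{-3/2})$ along the imaginary axis. A pole of order at least two would force $v_1(x)v_2(x)=0$ for all large $x$, which is impossible.

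Under (iii), normalize $\phi_j\sim x^{l+1}$ and let $\phi_l$ be the corresponding solution for $q=0$. By \cite[Lem.~B.2]{kt}, for fixed $x$ and $|k|\to\infty$ in $\im k\ge0$,
\[
\phi_j-\phi_l=o(|k|^{-l-1}\E^{x\im k}),\qquad \phi_j'-\phi_l'=o(|k|^{-l}\E^{x\im k}).
\]
Combining this with Lemma~\ref{lem:jost} and the asymptotics of Bessel functions, we find $F_j=W(\E^{\I kx},\phi_l)(1+o(1))$. So $R$ is rational with $R(\infty)=1$. Apart from cancellations, its nonzero zeros and poles are the negative eigenvalues of $H_1$ and $H_2$, respectively. These are equal in number, so $m=0$.
\end{proof}

\subsection{Reading off the angular momentum}

\begin{lemma}\label{lem:key}
Let $H_1$ and $H_2$ have the same phase shift for all $k>0$, and assume one of the conditions (i)--(iv). If $q_1\ne q_2$, then $u(x)\ne0$ for large $x$, and there are $\lam\le0$ and $\eps>0$ such that, for almost all large $x$,
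\be\label{eq:key}
\frac{u''}{2u}-\frac{(u')^2}{4u^2}+\frac{u^2}{4}-\sig=\frac{l(l+1)}{x^2}-\lam+O(\E^{-\eps x}).
\ee
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:inf} and~\ref{lem:zero}, the functions $p,r,w,t$ are rational in $z$. So $p_0,r_0,w_0,t_0$ are the sums of their residues, and $p_1$ is the sum of the residues of $zp$. Since $p_0=u\not\equiv0$, there is at least one pole. Let $\lam=-\kappa^2$ be the largest one, let $v_1(x)v_2(y)$ be the residue of $\Gamma$ there, and put $\mu_j=v_j'/v_j$.

We claim that $\mu_j$ is bounded and $|v_j|=\E^{-\kappa x+o(x)}$ as $x\to\infty$. For $\kappa>0$ this follows from \eqref{eq:res} and Lemma~\ref{lem:jost}. Let $\kappa=0$ and suppose that $|\mu_j(x_n)|\to\infty$ with $x_n\to\infty$. The $L^1$ norm of the potential on $[x_n-1,x_n+1]$ tends to zero, so $v_j(x_n+y)/v_j'(x_n)\to y$ uniformly for $|y|\le1$. Then $v_j$ has arbitrarily large zeros, contrary to Lemma~\ref{lem:zero}. So $\mu_j$ is bounded, and Lemma~\ref{lem:growth} gives $|v_j|=\E^{o(x)}$.

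The solutions belonging to the other poles, and their derivatives, are $O(\E^{-(\kappa+\eps)x})$ for some $\eps>0$. Consequently $u=v_1v_2(1+O(\E^{-\eps x}))$ and, up to errors $O(\E^{-\eps x})$,
\[
\frac{p_1}{u}=\lam,\qquad \frac{r_0}{u}=\mu_1+\mu_2,\qquad \frac{w_0}{u}=\mu_2-\mu_1,\qquad \frac{t_0}{u}=\mu_1\mu_2 .
\]
Using \eqref{eq:mom}, we obtain
\[
\frac{t_0}{u}=\frac{r_0^2-w_0^2}{4u^2}+O(\E^{-\eps x})=\frac{(u')^2}{4u^2}-\frac{u^2}{4}+O(\E^{-\eps x}).
\]
Insert this into $u''=2Qu-2p_1+2t_0$, which is \eqref{eq:rec} for $n=0$.
\end{proof}

When there is only one pole, \eqref{eq:key} holds without an error term and is a known formula for second order Darboux transformations \cite{ais}.

We can now finish the proof of Theorem~\ref{th:main}. Suppose $q_1\ne q_2$. The left-hand side of \eqref{eq:key} depends only on $q_1$ and $q_2$. Applying Lemma~\ref{lem:key} for $l$ and for $\ti l$, we get
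\[
\frac{\ti l(\ti l+1)-l(l+1)}{x^2}=\ti\lam-\lam+O(\E^{-\eps x}),
\]
which is impossible. Hence $q_1=q_2$. By \eqref{eq:phi}, $\phi_1$ and $\phi_2$ are then proportional, so the boundary conditions agree. \qed

\section{Uniqueness results for high energy data}\label{sec:high}

In this section we assume nothing beyond Hypothesis~\ref{hyp}. There may be infinitely many bound states, and the phase shifts are known only above some energy.

\begin{theorem}\label{th:high}
Let $q_1\ne q_2$ and $k_0\ge0$. Let $\mathcal L$ be a set of angular momenta for which Hypothesis~\ref{hyp} holds and the phase shifts of $q_1$ and $q_2$ agree for all $k>k_0$.
\begin{enumerate}
\item[(a)] If $\mathcal L$ has at least two elements, then $q_1$ and $q_2$ coincide a.e.\ with real analytic functions on a dense open subset of $\R_+$.
\item[(b)] If all operators are Friedrichs extensions, then $\mathcal L$ is bounded.
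\end{enumerate}
\end{theorem}

\begin{proof}
(a) We show that the two conditions close the system \eqref{eq:sys}. Take $l\ne\ti l$ in $\mathcal L$ and a circle $|z|=2\Lambda$, where $\Lambda$ is as in Section~\ref{ss:kernel} for both angular momenta. Let $\Sigma$ be the disjoint union of two copies of this circle, one for $l$ and one for $\ti l$. We regard $V$ and the components of $Z=(p,r,w,t)$ as functions of $x$ with values in the Banach algebra $C(\Sigma)$. For $h\in C(\Sigma)$ let $[h]$ be the value of $\frac{1}{2\pi\I}\oint h\,dz$ on the copy for $\ti l$ minus its value on the copy for $l$.

By \eqref{eq:mom}, $[p]=[r]=[w]=0$. Differentiating $[r]=0$ three times by means of \eqref{eq:sys}, we find in turn
\[
[Vp+t]=0,\qquad [V'p+2Vr]=0,
\]
and
\be\label{eq:close}
4\sig E=-[V''p+3V'r+4V^2p+4Vt]\quad\text{a.e.},\qquad\text{where } E=[Vp].
\ee
Moreover,
\be\label{eq:E}
E'=[V'p+Vr]=\tfrac12[V'p]=-\frac{\ti l(\ti l+1)-l(l+1)}{x^3}\,u .
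\ee

Where $E\ne0$, equation \eqref{eq:close} expresses $\sig$ as a holomorphic function of $(x,Z)$. Also, $\Delta=-2r_0$ is a bounded linear functional of $Z$. Substituting both into \eqref{eq:sys}, we obtain an equation $Z'=\Phi(x,Z)$ in $C(\Sigma)^4$ with holomorphic $\Phi$. By Picard iteration its solutions are real analytic. Hence so are $\sig$ and $\Delta$.

Next, let $E$ vanish on an open interval $J$. Then $u=\Delta=0$ on $J$ by \eqref{eq:E}. We now use only the angular momentum $l$. Suppose that $p$ vanishes on $J$ for all large $|z|$. Then $r=t=0$ and $w=2$ on $J$ by \eqref{eq:sys} and \eqref{eq:quad}. By \eqref{eq:det}, $m_1^\pm=m_2^\pm$ at the points of $J$. The Borg--Marchenko theorem gives $q_1=q_2$, which is excluded.

So there is a smallest $n\ge1$ such that $p_n\not\equiv0$ on $J$. On $J$, the equations \eqref{eq:rec} with index $n-1$ give $t_{n-1}=p_n$ and $t_{n-1}'=-p_n'$. Hence $p_n$ is a nonzero constant. The equations with index $n$ then give $Q=(p_{n+1}-t_n)/p_n$. Again \eqref{eq:sys} becomes a holomorphic equation, and $q_1=q_2$ is real analytic on $J$.

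The union of $\{E\ne0\}$ and the interior of $\{E=0\}$ is open and dense, which proves (a).

(b) Suppose that $\mathcal L$ is unbounded. Fix $x>0$ and $l_0\in\mathcal L$, and let $l\ge l_0$ run through $\mathcal L$. The quadratic forms increase with $l$, so $\Lambda$ can be chosen independently of $l$. For the same reason there is a $c>\Lambda$ such that the Green functions $G_\theta(-c,y)$ of Lemma~\ref{lem:rho}, with $X=x$, are bounded uniformly in $\theta$, $y$, and $l$. Furthermore,
\[
\eps_l=g_1(-c,x)+g_2(-c,x)\to0,\qquad l\to\infty .
\]
This follows from \eqref{eq:green}. Indeed, functions $v_l$ of norm at most one with respect to the form of $H_j+c$ are bounded in $H^1_{\mathrm{loc}}(\R_+)$ and satisfy $\int|v_l|^2y^{-2}dy\to0$. Hence $v_l(x)\to0$.

In the annulus $\Lambda<|z|<3\Lambda$, formula \eqref{eq:green} and Lemma~\ref{lem:rho} give $|g_j|\le C\eps_l/|\im z|$ and $|\log|\rho||\le C/|\im z|$. By \eqref{eq:p},
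\[
|p(z,x)|\le\eps_l\,\E^{C/|\im z|},
\]
with $C$ independent of $l$. Since $p$ is analytic in the annulus, Theorem~\ref{th:loglog} shows that $p/\eps_l$ is bounded on $|z|=2\Lambda$, uniformly in $l$. Thus $|u(x)|=|p_0(x)|\le C\eps_l\to0$. As $x$ was arbitrary, $q_1=q_2$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:high}
Fix any $k_0\ge0$. Among all potentials satisfying Hypothesis~\ref{hyp} with the same $\gam$, the phase shifts $\delta_l(k)$, $k>k_0$, determine $q$ in each of the following cases:
\begin{enumerate}
\item[(a)] They are known for two values of $l$, and $q$ is nowhere real analytic on some interval.
\item[(b)] They are known for infinitely many integers $l$, and Friedrichs extensions are used.
\end{enumerate}
\end{corollary}

\begin{remark}
The condition in (a) is generic. If $\chi\in C_c^\infty(\R_+)$ is real and nowhere analytic on some interval, then for every $q$ all but at most one of the potentials $q+s\chi$, $s\in\R$, satisfy it. By Remark~\ref{rem:sharp}, the analytic exceptions in (a) do occur, and the number of integers in $\mathcal L$ has no bound independent of the potentials.
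\end{remark}

\section{Recovering the bound states}\label{sec:rec}

In this section all potentials are of Marchenko class. We exclude eigenvalues at zero, which never occur if $l=\gam=0$.

\subsection{Fewer energies}
We first derive the classical formula for phase equivalent potentials (cf.\ \cite{cs}, \cite{jk}) in our setting.

\begin{lemma}\label{lem:det}
Let $H_1$ and $H_2$ have the same phase shift for all $k>0$, and let zero be an eigenvalue of neither. Let $\{-\kappa_n^2\}_{n=1}^N$ contain all negative points at which $c_1\ne c_2$. Put $\alpha_n=(c_1-c_2)(-\kappa_n^2)$ and $v_n=f_1(\I\kappa_n,\cdot)$. Then $q_2-q_1=O(\E^{-\eps x})$ for some $\eps>0$, and
\be\label{eq:D}
u=(\log D)',\qquad D(x)=\det\Big(\delta_{mn}-\alpha_n\int_x^\infty v_mv_n\,dy\Big)_{m,n=1}^N .
\ee
\end{lemma}

\begin{proof}
In Step 2 of the proof of Lemma~\ref{lem:zero}, $\omega$ is now bounded (use \eqref{eq:Gi} if $l>-\frac12$). Moreover, $g_j=o(1/z)$ along the imaginary axis. By \eqref{eq:p} and \eqref{eq:rho}, $p=o(1/z)$ there for all large $x$. So $\Gamma$ has no pole at $0$, and \eqref{eq:res} gives
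\[
u=\sum_n\alpha_nv_nf_2(\I\kappa_n,\cdot).
\]
In particular, $\Delta=-2u'$ decays exponentially. Inserting the partial fraction expansions of $\Gamma$ and $\Gamma_x$ on the diagonal into \eqref{eq:det}, we get
\[
f_2(k,x)=f_1(k,x)+\sum_n\alpha_nf_2(\I\kappa_n,x)\int_x^\infty v_n(y)f_1(k,y)dy .
\]
For $k=\I\kappa_m$ this is a linear system for the values $f_2(\I\kappa_n,x)$, whose matrix is the one in \eqref{eq:D}. Jacobi's formula for the derivative of a determinant gives $D'=uD$. Since $D\to1$ at infinity, $D$ is positive.
\end{proof}

\begin{corollary}
In the situation of Lemma~\ref{lem:det}, suppose that for some $\ti l\ne l$ the phase shifts $\delta_{\ti l}(k)$ of $q_1$ and $q_2$ agree at infinitely many points of a bounded interval. Then $q_1=q_2$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:det}, condition (iv) holds. So, for the angular momentum $\ti l$, the function $B(\phi_1,\phi_2)$ from \eqref{eq:B} is analytic in a neighborhood of $[0,\infty)$. By \eqref{eq:phi} it equals $\im(F_1^*F_2)/k$ for $z>0$. It has infinitely many zeros in a compact set and hence vanishes identically. Now apply Theorem~\ref{th:main}.
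\end{proof}

\subsection{Eigenvalues and norming constants}
Let $q$ be an unknown potential with given phase shifts $\delta_l$ and $\delta_{\ti l}$. Let $q_1$ be any potential with the phase shift $\delta_l$, and let $q_2$ be any potential with the phase shift $\delta_{\ti l}$. In the classical case they are obtained from the inversion procedure for a single partial wave with arbitrarily chosen bound state data \cite{cs}. We assume that zero is not an eigenvalue of the four operators involved.

Let $\alpha_n$ be the norming constant of $q_1$ minus that of $q$ at the energy $-\kappa_n^2$, for the angular momentum $l$. Let $\ti\alpha_n$ be the same difference for $q_2$ and $\ti l$. Here $0<\kappa_1<\dots<\kappa_N$ are the values for which $(\alpha_n,\ti\alpha_n)\ne(0,0)$. Denote by $v_n$ and $\ti v_n$ the Jost solutions at $\I\kappa_n$ for $(q_1,l)$ and $(q_2,\ti l)$. Finally, let $D_n$ and $\ti D_n$ be the corresponding determinants \eqref{eq:D} formed with the first $n$ indices, where $D_0=\ti D_0=1$. For large $x$ set
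\[
L_n(x)=\frac12\int_x^\infty(y-x)\big(q_2(y)-q_1(y)\big)dy+\log\frac{D_{n-1}(x)}{\ti D_{n-1}(x)} .
\]
This function involves only $q_1$, $q_2$, and the numbers $\kappa_m,\alpha_m,\ti\alpha_m$ with $m<n$.

\begin{theorem}\label{th:rec}
For $1\le n\le N$ we have, as $x\to\infty$,
\be\label{eq:lim}
\kappa_n=-\lim\frac{\log|L_n(x)|}{2x},\qquad
\frac{L_n(x)}{\int_x^\infty v_n^2\,dy}=\alpha_n-\ti\alpha_n-\frac{\beta\,\ti\alpha_n}{\kappa_nx}+o\Big(\frac1x\Big),
\ee
where $\beta=\ti l(\ti l+1)-l(l+1)$. Moreover, $L_{N+1}=0$ and $q=q_1-2(\log D_N)''$. Thus finitely many limits yield $q$ together with its eigenvalues and norming constants for both angular momenta.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:det} to the pairs $(q_1,q)$ and $(q_2,q)$. This gives the formula for $q$, the estimate $q_2-q_1=O(\E^{-\eps x})$, and
\[
L_n=\log\frac{\ti D_N}{\ti D_{n-1}}-\log\frac{D_N}{D_{n-1}} .
\]
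In particular $L_{N+1}=0$. Write both quotients as determinants of Schur complements. Since $\int_x^\infty v_iv_j=\E^{-(\kappa_i+\kappa_j)x+o(x)}$, and likewise for $\ti v_i$, we obtain
\[
L_n=\alpha_n\int_x^\infty v_n^2\,dy-\ti\alpha_n\int_x^\infty\ti v_n^2\,dy+O(\E^{-(2\kappa_n+\eps)x})
\]
for some $\eps>0$. Furthermore,
\[
\Big(\log\frac{\ti v_n}{v_n}\Big)'=-\frac{1}{v_n\ti v_n}\int_x^\infty\Big(\frac{\beta}{y^2}+q_2-q_1\Big)v_n\ti v_n\,dy=-\frac{\beta+o(1)}{2\kappa_nx^2}.
\]
As $\ti v_n/v_n\to1$, this gives $\ti v_n^2/v_n^2=1+\beta/(\kappa_nx)+o(1/x)$, and the second formula in \eqref{eq:lim} follows. Its two coefficients do not both vanish, which implies the first formula.
\end{proof}

\appendix

\section{Some estimates for the solutions}\label{app:A}

The following facts are standard. We indicate the proofs in order to cover the Coulomb term. Put $U_0=l(l+1)/x^2+q-\gam/x$.

\begin{lemma}\label{lem:jost}
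The Jost solution and its derivative are analytic in $\im k>0$ and continuous in $\im k\ge0$, $k\neq0$, and $f(-k^*,x)=f(k,x)^*$. We have $f=e(1+o(1))$ and $f'=\I k\,e(1+o(1))$, both as $x\to\infty$ for fixed $k$ and as $|k|\to\infty$, uniformly in $\im k\ge0$, for fixed $x$. Along the imaginary $z$-axis,
\be\label{eq:jost2}
f(k,x)=e(k,x)\Big(1-\frac{1}{2\I k}\int_x^\infty U_0(y)dy+o(k^{-1})\Big).
\ee
\end{lemma}

\begin{proof}
Write $f=eh$ and $U=U_0-\big(\frac{\I\gam}{2k}-\frac{\gam^2}{4k^2}\big)x^{-2}$. Then $(e^2h')'=e^2Uh$, so we have to solve
\[
h(x)=1+\int_x^\infty K(x,y)U(y)h(y)dy,\qquad K(x,y)=\int_x^y\frac{e(k,y)^2}{e(k,s)^2}ds .
\]
If $|k|^2x\ge|\gam|$, then $|e(k,y)/e(k,s)|\le\E^{-(y-s)\im k/2}$ for $x\le s\le y$. Use $e'/e=\I k(1-\frac{\gam}{2k^2s})$ and integrate by parts. This shows that $|K|\le C/|k|$, and that $-2\I kK(x,y)\to1$ for $y>x$ as $z\to\infty$ along the imaginary axis. Iteration gives $h=1+O(|k|^{-1}\int_x^\infty|U|)$ and $h'=O(\int_x^\infty|U|)$. All claims follow, \eqref{eq:jost2} by dominated convergence.
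\end{proof}

\begin{lemma}\label{lem:rho}
Let $X>0$, and let $G_\theta(z,y)$ be the diagonal Green function of the Dirichlet operator on $(X,\infty)$ with potential $q_1+\theta\Delta$. For nonreal $z$,
\[
\Big|\log\Big|\frac{f_1(k,X)}{f_2(k,X)}\Big|\Big|\le\int_0^1\int_X^\infty|\Delta(y)G_\theta(z,y)|\,dy\,d\theta .
\]
\end{lemma}

\begin{proof}
Let $f$ be the Jost solution for $q_1+\theta\Delta$, and let $\chi$ be the solution with $\chi(X)=0$, $\chi'(X)=1$. By the Volterra equation above, $\dot f=\partial_\theta f$ exists, and $\dot f,\dot f'=o(e)$ as $x\to\infty$. On the other hand $\chi,\chi'=O(1/e)$. Integrating $W(\dot f,\chi)'=-\Delta f\chi$ gives $\dot f(X)=\int_X^\infty\Delta f\chi\,dy$. Since $G_\theta=f\chi/f(X)$, it remains to divide by $f(X)$ and to integrate over $\theta$.
\end{proof}

\begin{lemma}\label{lem:growth}
For every $\eta>0$, the transfer matrix of $\tau y=zy$ from $1$ to $x\ge1$ and its inverse are $O(\E^{(|\im k|+\eta)x})$, locally uniformly in $z$.
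\end{lemma}

\begin{proof}
For fixed $L$, the transfer matrix over $[x,x+L]$ converges to the free one as $x\to\infty$. The norm of the latter is at most $C(1+L)\E^{L|\im k|}$. Choose $L$ large and multiply. The inverse has the same norm, because the determinant is one.
\end{proof}

\section{Weyl functions and analytic functions}\label{app:B}

The functions $m^\pm$, $g$, and $-1/g$ from Section~\ref{ss:kernel} are Herglotz functions of $z$ (see \cite[Chap.~9]{te}). Every such function $m$ obeys
\be\label{eq:herg}
|m(z)|\le C\,\frac{1+|z|^2}{|\im z|}.
\ee
For every locally integrable potential, $m^\pm(z)=\I k+o(1)$ along nonreal rays \cite{atk}, \cite{gs}. The Borg--Marchenko theorem states that $m^+$ and $m^-$ at a point $x$ determine the potential to the right and to the left of $x$, respectively \cite{ben}, \cite{gs}.

If $G(z,y)$ is the diagonal Green function of a semibounded Schr\"odinger operator with form $\fh$, and $-s$ lies below the spectrum, then
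\be\label{eq:green}
G(z,y)=\int\frac{d\nu_y(\lam)}{\lam-z},\qquad G(-s,y)=\sup_{v\ne0}\frac{|v(y)|^2}{\fh[v]+s\|v\|^2}.
\ee
Here $\nu_y\ge0$ is the spectral measure of the evaluation functional at $y$, and $v$ ranges over the form domain.

\begin{lemma}\label{lem:pole}
If $\Phi$ is analytic in a punctured neighborhood of $0$ and $|\Phi(z)|\le C|\im z|^{-n}$, then $\Phi$ has at most a pole of order $n$ at $0$. The same holds at $\infty$ under the bound $C(|z|^2/|\im z|)^n$.
\end{lemma}

\begin{proof}
The mean of $\log(1/|\im\zeta|)$ over the circle $|\zeta-z|=|z|/2$ is at most $\log(1/|z|)+C$. Since $\log|\Phi|$ is subharmonic, $|\Phi(z)|\le C|z|^{-n}$. For the second claim replace $z$ by $1/z$.
\end{proof}

\begin{theorem}[Levinson, see {\cite[Sect.~VII.D]{koo}}]\label{th:loglog}
Let $M\ge\E$ be a decreasing function with $\int_0^1\log\log M(y)\,dy<\infty$. Then the analytic functions on a given domain which satisfy $|\Phi(z)|\le M(|\im z|)$ are uniformly bounded on every compact subset.
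\end{theorem}

\begin{thebibliography}{99}

\bibitem{aw} T. Aktosun and R. Weder, \emph{Inverse spectral-scattering problem with two sets of discrete spectra for the radial Schr\"odinger equation}, Inverse Problems \textbf{22} (2006), 89--114.

\bibitem{ais} A. A. Andrianov, M. V. Ioffe, and V. P. Spiridonov, \emph{Higher-derivative supersymmetry and the Witten index}, Phys. Lett. A \textbf{174} (1993), 273--279.

\bibitem{atk} F. V. Atkinson, \emph{On the location of the Weyl circles}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{88} (1981), 345--356.

\bibitem{bar} V. Bargmann, \emph{On the connection between phase shifts and scattering potential}, Rev. Modern Phys. \textbf{21} (1949), 488--493.

\bibitem{ben} C. Bennewitz, \emph{A proof of the local Borg--Marchenko theorem}, Commun. Math. Phys. \textbf{218} (2001), 131--132.

\bibitem{cash} R. Carlson and C. Shubin, \emph{Spectral rigidity for radial Schr\"odinger operators}, J. Differential Equations \textbf{113} (1994), 338--354.

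\bibitem{cs} K. Chadan and P. C. Sabatier, \emph{Inverse Problems in Quantum Scattering Theory}, 2nd ed., Springer, New York, 1989.

\bibitem{fad} L. D. Faddeev, \emph{The inverse problem in the quantum theory of scattering}, J. Math. Phys. \textbf{4} (1963), 72--104.

\bibitem{fy} G. Freiling and V. Yurko, \emph{Inverse Sturm--Liouville Problems and Their Applications}, Nova Science, Huntington, 2001.

\bibitem{gs} F. Gesztesy and B. Simon, \emph{A new approach to inverse spectral theory, II. General real potentials and the connection to the spectral measure}, Ann. of Math. \textbf{152} (2000), 593--643.

\bibitem{gghn} D. Gobin, B. Gr\'ebert, B. Helffer, and F. Nicoleau, \emph{On uniqueness of radial potentials for given Dirichlet spectra with distinct angular momenta}, arXiv:2509.26485.

\bibitem{jk} R. Jost and W. Kohn, \emph{Equivalent potentials}, Phys. Rev. \textbf{88} (1952), 382--385.

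\bibitem{koo} P. Koosis, \emph{The Logarithmic Integral I}, Cambridge University Press, Cambridge, 1988.

\bibitem{kst} A. Kostenko, A. Sakhnovich, and G. Teschl, \emph{Weyl--Titchmarsh theory for Schr\"odinger operators with strongly singular potentials}, Int. Math. Res. Not. \textbf{2012}, 1699--1747.

\bibitem{kt} A. Kostenko and G. Teschl, \emph{Spectral asymptotics for perturbed spherical Schr\"odinger operators and applications to quantum scattering}, Commun. Math. Phys. \textbf{322} (2013), 255--275.

\bibitem{llsw} M. Lassaut, S. Y. Larsen, S. A. Sofianos, and J. C. Wallet, \emph{Construction of potentials using mixed scattering data}, arXiv:0710.3524.

\bibitem{lev} N. Levinson, \emph{On the uniqueness of the potential in a Schr\"odinger equation for a given asymptotic phase}, Danske Vid. Selsk. Mat.-Fys. Medd. \textbf{25} (1949), no.~9.

\bibitem{mar} V. A. Marchenko, \emph{Sturm--Liouville Operators and Applications}, rev. ed., Amer. Math. Soc., Providence, 2011.

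\bibitem{ramm} A. G. Ramm, \emph{An inverse scattering problem with part of the fixed-energy phase shifts}, Commun. Math. Phys. \textbf{207} (1999), 231--247.

\bibitem{rs94} W. Rundell and P. Sacks, \emph{On the determination of potentials without bound state data}, J. Comput. Appl. Math. \textbf{55} (1994), 325--347.

\bibitem{rs01} W. Rundell and P. Sacks, \emph{Reconstruction of a radially symmetric potential from two spectral sequences}, J. Math. Anal. Appl. \textbf{264} (2001), 354--381.

\bibitem{spa} J.-M. Sparenberg, \emph{Clarification of the relationship between bound and scattering states in quantum mechanics: Application to ${}^{12}\mathrm{C}+\alpha$}, Phys. Rev. C \textbf{69} (2004), 034601.

\bibitem{te} G. Teschl, \emph{Mathematical Methods in Quantum Mechanics}, 2nd ed., Amer. Math. Soc., Providence, 2014.

\end{thebibliography}

\end{document}
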